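\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\n}{{\bf n}}
\newcommand{\f}{{\bf f}}

\begin{document}

\begin{center}
{\Large\bf Spin of the Kaluza-Klein Electron\\ at the $e^-e^-$ Colliders}
\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In models with Universal Extra Dimensions (UEDs), the Kaluza-Klein (KK)
electron decays to a soft electron and an invisible KK photon. In $e^-e^-$
collisions it shares both its final state and its $S$-wave threshold with the
selectron. We show that the two can be separated without knowing the masses or
the collision energy. If each event is weighted by $1/(E_1E_2)^2$, the
electrons from scalar parents are exactly isotropic and uncorrelated, however
the parents move. For KK electrons we prove at tree level that the weighted
average of $\cos(\phi_1-\phi_2)$ is strictly negative, for every beam energy
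spectrum and every polar acceptance. Electromagnetic backgrounds cancel to all
orders between runs with opposite beam polarizations. Near threshold, the size
of the correlation also gives the spin of the invisible particle.
\end{abstract}

\section{Introduction}

Universal Extra Dimensions (UEDs)~\cite{ACD} give each Standard Model particle
a tower of Kaluza-Klein (KK) partners. The first level is nearly degenerate,
and its lightest member, the KK photon $\gamma_1$, is stable. At a collider it
is easily mistaken for supersymmetry~\cite{CMS}, from which it differs in the
spins of the new particles.

Cheng pointed out that the KK electron is best studied in $e^-e^-$
collisions~\cite{Cheng}. Its decay electrons are so soft that two photon
events overwhelm them at an $e^+e^-$ machine, whereas a same-sign pair stands
out. He expected that all properties of the KK electron could then be
measured, but gave no cross section or spin observable. The usual threshold
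scan does not give the spin in this mode, because selectron pairs are also
produced in an $S$-wave~\cite{FP}.

Later work on spins at lepton colliders has followed two main routes. One
compares laboratory distributions with the predictions of specific
models~\cite{CLIC,FK}. The closest such study is that of Freitas and
Kong~\cite{FK}, who separated three spin assignments in polarized $e^+e^-$
collisions for a mass splitting of 16\%. The other route reconstructs the rest
frame decay angles up to a twofold ambiguity~\cite{BMKR,CS,CCSW}, and has
recently been developed into a tomography that needs no production
model~\cite{Ai}. Both routes use the masses and the collision energy as input.
In Ref.~\cite{CS}, for example, initial state radiation and beamstrahlung
lower the edges of a flat decay distribution by about 60\%. This dependence
matters all the more at wakefield colliders, for which $e^-e^-$ operation is
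under study and beamstrahlung is very strong~\cite{wake}. Observables
independent of the parent velocity are known from mass
measurements~\cite{KSSY,AFK}. In particular, Kawabata, Shimizu, Sumino and
Yokoya found that $\langle1/E^2\rangle$ is boost invariant for the massless
daughter of a scalar~\cite{KSSY}. Their identities involve an integral over
all directions, and angular cuts spoil them.

In this paper we show that the $1/E^2$ identity holds direction by direction
and has an analogue for every spin. This leads to the observable
\be\label{T}
T=\int d\sigma\;h(\theta_1,\theta_2)\,
\frac{\cos(\phi_1-\phi_2)}{E_1^2E_2^2}.
\ee
Here $E_i,\theta_i,\phi_i$ are the laboratory energies and angles of the two
electrons, with the polar axis along the beams. The function $h\ge0$ includes
the polar acceptance. It is bounded, symmetric and positive on some region,
but otherwise arbitrary, and it need not be known. Our main result is
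\be\label{main}
T=0\quad\mbox{for any scalar parents},\qquad
T<0\quad\mbox{for KK electrons}.
\ee
We use the narrow width approximation and neglect the electron mass. The
equality then holds for any masses and any production mechanism. The
inequality holds at tree level for any spectrum of collinear beams, provided
that the KK electron is lighter than $\sqrt2$ times the KK photon.

\section{KK Electrons in Universal Extra Dimensions}

We consider the $SU(2)$ singlet KK electron $e_1$, of mass $m$, and the KK
photon, of mass $M$. The small mixing between the neutral KK gauge bosons will
be neglected. The relevant interaction is then~\cite{CMS}
\be
{\cal L}=g\,\bar e_1\gamma^\mu P_R\,e\,B_{1\mu}+{\rm h.c.},
\ee
where $B_1=\gamma_1$. In minimal UEDs $g$ is the hypercharge coupling,
$g^2\simeq0.13$, and $m$ exceeds $M$ by about 1\%. We allow any $g$ and any
\be
1<\rho<2,\qquad \rho\equiv m^2/M^2 .
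\ee

The decay $e_1\to e\gamma_1$ is the mirror image of $t\to bW$. In the $e_1$
rest frame the electron has energy $E_*=(m^2-M^2)/2m$ and direction $\n^*$. A
longitudinal $\gamma_1$ favors emission along the $e_1$ spin and a transverse
one favors the opposite direction, with rates in the ratio $\rho:2$. The
normalized decay matrix and the width are
\be\label{decay}
(1+a\,\boldsymbol\sigma\cdot\n^*)\frac{d\Omega^*}{4\pi},\qquad
a=\frac{\rho-2}{\rho+2},\qquad
\Gamma=\frac{g^2m}{32\pi}\Big(1-\frac1\rho\Big)^2(\rho+2).
\ee
For a 1\% splitting, $a\simeq-1/3$ and $\Gamma/E_*\simeq1.5\times10^{-4}$, so
the width is narrow even on the scale of the soft electrons.

Production requires two right-handed electrons, and proceeds by $\gamma_1$
exchange in the $t$ and $u$ channels. In the center of mass frame let the KK
electrons have velocities $\pm\beta\hat k$ and energies $E_b=\gamma m$. We use
the orthonormal vectors
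\be
\hat k=(\sin\Theta,0,c),\qquad \hat r=(c,0,-\sin\Theta),\qquad
\hat y=(0,1,0),
\ee
where $c=\cos\Theta$. The propagator denominators are
$M^2-t=2E_b^2(\kappa-\beta c)$ and $M^2-u=2E_b^2(\kappa+\beta c)$, with
\be\label{kappa}
\kappa=1-\tfrac12(1-\beta^2)(1-1/\rho)>\tfrac12(1+\beta^2)\ge\beta .
\ee
Applying the Dirac equation to the longitudinal part of the propagator gives,
up to a phase,
\be\label{amp}
{\cal M}=g^2\,\frac{(\bar u_3\gamma^\mu P_Ru_1)(\bar u_4\gamma_\mu P_Ru_2)
+\rho\,(\bar u_3P_Ru_1)(\bar u_4P_Ru_2)}{M^2-t}-(1\leftrightarrow2).
\ee

To find the spin state of the pair, let $L$ be the positive matrix with
$L^2=\gamma(1+\beta\sigma_k)$, where $\sigma_k=\boldsymbol\sigma\cdot\hat k$.
The chiral components of the final spinors are
$u_{3R,L}=\sqrt m\,L^{\pm1}\xi_3$ and $u_{4R,L}=\sqrt m\,L^{\mp1}\xi_4$. The
initial spinors are $\sqrt{2E_b}\,|{\uparrow}\rangle$ and
$\sqrt{2E_b}\,|{\downarrow}\rangle$. For a $2\times2$ matrix $X$ define
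\be
|X\rangle=(X\otimes1)\big(|{\uparrow\downarrow}\rangle
-|{\downarrow\uparrow}\rangle\big).
\ee
Since $\det L=1$, we have $(L\otimes L^{-1})|X\rangle=|LXL\rangle$, and
likewise with $L\to L^{-1}$. The initial states in the two terms of
Eq.~(\ref{amp}), including the relative sign, are $|(1\pm\sigma_z)/2\rangle$.
By the Fierz identity, $\sigma^\mu\otimes\sigma_\mu$ is four times the
projector on the singlet. The final spin state is therefore
\be
|{\cal M}\rangle=\frac{g^2}{\gamma}\sum_\pm\frac{1}{\kappa\mp\beta c}\,
\Big|\,2L^2+\frac\rho2L^{-1}(1\pm\sigma_z)L^{-1}\Big\rangle .
\ee
With $L^{-1}\sigma_zL^{-1}=\gamma c(\sigma_k-\beta)-\sin\Theta\,\sigma_r$,
this becomes
\be
|{\cal M}\rangle=\frac{g^2}{\kappa^2-\beta^2c^2}\,
|f_0+\f\cdot\boldsymbol\sigma\rangle,\qquad \f=f_k\hat k+f_r\hat r,
\ee
\be\label{f}
\begin{gathered}
f_0=(4+\rho)\kappa-\rho\beta^2c^2,\\
f_k=\beta\,[(4-\rho)\kappa+\rho c^2],\qquad
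f_r=-\rho\beta c\sin\Theta/\gamma .
\end{gathered}
\ee

The cross section for fully polarized beams, with the factor $1/2$ for
identical particles, is
\be
\sigma_{RR}=\frac{g^4\beta}{32\pi s}\int_{-1}^1dc\;
\frac{f_0^2+\f^2}{(\kappa^2-\beta^2c^2)^2}.
\ee
For $\rho\to1$ the numerator equals $24+8\beta^2-(1-\beta^2)v+2v^2$, where
$v=1-\beta^2c^2$, and
\be\label{sigma}
\sigma_{RR}=\frac{g^4}{32\pi s}\left[4\beta+8\beta\gamma^2(3+\beta^2)
+(11+5\beta^2)\ln\frac{1+\beta}{1-\beta}\right].
\ee
This starts as $25g^4\beta/64\pi m^2$, linear in $\beta$ as for selectrons. At
high energy it tends to $g^4/4\pi M^2$, as it must for vector exchange.

We will also need the spin correlation matrix
$C_{ij}=\langle\sigma_i\otimes\sigma_j\rangle$. From
$\langle X|\sigma_i\otimes\sigma_j|X\rangle
=-{\rm tr}(X^\dagger\sigma_iX\sigma_j)$ we obtain
\be\label{C}
C_{ij}=-K\delta_{ij}-\frac{2f_if_j}{f_0^2+\f^2},\qquad
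K=\frac{f_0^2-\f^2}{f_0^2+\f^2}.
\ee
The coefficient $K$ is always positive. Indeed, Eq.~(\ref{f}) gives
$f_0\pm f_k=4\kappa(1\pm\beta)+\rho(1\mp\beta)(\kappa\pm\beta c^2)$, and
$\kappa>\beta$ then implies
\be
f_0^2-f_k^2>\rho^2(1-\beta^2)\,\beta^2(1-c^4)\ge f_r^2 .
\ee
At threshold the pair is a spin singlet, as the Pauli principle requires.
Equation~(\ref{C}) shows that the spins remain anticorrelated along every
axis, at all energies and angles.

\section{Energy-Weighted Angular Distributions}

In the laboratory the spin correlation competes with a kinematic one, because
parents that move apart carry their decay products apart. A spin singlet at
rest gives $\langle\n_1\cdot\n_2\rangle=-a^2/3\simeq-1/27$ for the electron
directions $\n_i$. Slow selectrons give $-4\beta^2/9$, which is just as large
at $\beta\simeq0.3$. To remove the kinematic effect we introduce, for
$l=0,1,2,\dots$,
\be
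W_l(\n_1,\n_2)=\int\frac{dE_1\,dE_2}{(E_1E_2)^{2+l}}\;
\frac{d\sigma}{dE_1d\Omega_1\,dE_2d\Omega_2}.
\ee
The integrals converge for two-body decays. Soft radiative tails are treated
in the next section.

{\it If each electron comes from the decay of a particle of spin $j$, then for
every $l\ge2j$ the function $W_l$ is a polynomial of degree at most $l$ in
each of $\n_1$ and $\n_2$.} To prove this, take a parent with any laboratory
velocity $\beta\hat k$, and set $\mu=\hat k\cdot\n$ and
$\omega=\gamma(1-\beta\mu)$. The Doppler and aberration formulas read
\be\label{aberr}
E=\frac{E_*}{\omega},\qquad d\Omega^*=\frac{d\Omega}{\omega^2},\qquad
\omega\,\n^*=\n-\mu\hat k+\gamma(\mu-\beta)\hat k ,
\ee
so that
\be\label{measure}
E^{-2-l}\,d\Omega^*=E_*^{-2-l}\,\omega^l\,d\Omega .
\ee
At fixed $E_*$, the decay matrix is a rotationally covariant operator on the
spin $j$ representation. It contains spherical harmonics of rank at most $2j$,
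and is thus a polynomial of degree at most $2j$ in $\n^*$. Both $\omega$ and
$\omega\n^*$ are of first degree in $\n$. For $l\ge2j$, the product of
$\omega^l$ and the decay matrix is therefore a polynomial of degree at most
$l$ in $\n$. We obtain $W_l$ by tracing two such matrices with the production
density matrix and integrating over the parent momenta and rest frame
energies. These operations preserve the bound on the degree, which completes
the proof.

The covariance of energy-weighted distributions under boosts is familiar from
energy correlators~\cite{HM}, and the polynomial conditions resemble the
moment conditions for the Radon transform~\cite{Helgason}. They are useful
here because they can be tested in any angular region that the detector
covers. A failure at order $l$ shows that $2j>l$.

For scalars $W_0$ is a constant. Integrated over all directions, this is the
identity of Ref.~\cite{KSSY}. Since
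$T=\int d\Omega_1d\Omega_2\,h\cos(\phi_1-\phi_2)W_0$, the first half of
Eq.~(\ref{main}) follows. No property of the parent momenta was used, so it
includes beamstrahlung, radiative corrections to the production, and mixtures
of several scalar species. Equation~(\ref{aberr}) also shows that $E^{-2}$ is
the only weight which restores isotropy for every velocity.

We now turn to the second half. For KK electrons, Eqs.~(\ref{decay}) and
(\ref{measure}) give
\be\label{W0}
W_0=\int\frac{d\sigma_{RR}}{(4\pi E_*^2)^2}
\left[1+a\,{\bf P}_1\cdot\n_1^*+a\,{\bf P}_2\cdot\n_2^*
+a^2\,\n_1^*\cdot C\,\n_2^*\right],
\ee
where ${\bf P}_i$ are the polarizations and the integral includes the beam
spectrum. We may label the electrons by their parents, because the integrand
of $T$ is symmetric. Fix the energies of the colliding electrons and the
production angles, and measure $\phi_i$ from the production plane. The center
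of mass frame is reached by a boost along the beams. This leaves $\phi_i$
unchanged and takes $\theta_i$ to an angle $\vartheta_i$ which does not depend
on $\phi_i$. It is enough to determine the sign for each pair
$\vartheta_1,\vartheta_2$.

For the first parent, Eq.~(\ref{aberr}) in the center of mass frame gives
\be
\begin{split}
(p-q\cos\phi)\,\n^*={}&(\sin\Theta\sin\vartheta\cos\phi+c\cos\vartheta-\beta)\,\hat k\\
&+\gamma^{-1}(c\sin\vartheta\cos\phi-\sin\Theta\cos\vartheta)\,\hat r
+\gamma^{-1}\sin\vartheta\sin\phi\;\hat y ,
\end{split}
\ee
with $p=1-\beta c\cos\vartheta$ and $q=\beta\sin\Theta\sin\vartheta$. For the
second parent $\beta\to-\beta$. Let a bar denote the average over $\phi$, and
put $S=\sqrt{p^2-q^2}$. The average of $1/(p-q\cos\phi)$ is $1/S$, from which
\be
\overline{\left(\frac{\{\cos\phi,\ \cos^2\phi,\ \sin^2\phi\}}
{p-q\cos\phi}\right)}=\frac{\{q,\ p,\ S\}}{S(p+S)} .
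\ee
Substituting, we find
\be
\overline{\n_i^*\cos\phi_i}=b_i\,\hat e_i,\qquad
\overline{\n_i^*\sin\phi_i}=b_i\,\hat y,\qquad
b_i=\frac{\sin\vartheta_i}{\gamma(p_i+S_i)},
\ee
\be
\hat e_{1,2}=\frac{1}{S_{1,2}}\left[\frac{\sin\Theta}{\gamma}\,\hat k
+(c\mp\beta\cos\vartheta_{1,2})\,\hat r\right].
\ee
The $\hat e_i$ are unit vectors, since both $S^2$ and the square of the
bracket equal $1\mp2\beta c\cos\vartheta+\beta^2(\cos^2\vartheta-\sin^2\Theta)$.

Now multiply the bracket in Eq.~(\ref{W0}) by $\cos(\phi_1-\phi_2)$ and
average over both azimuths. The first three terms drop out. By Eq.~(\ref{C}),
the last one gives
\be\label{sign}
-a^2b_1b_2\left[K(1+\hat e_1\cdot\hat e_2)
+\frac{2(\f\cdot\hat e_1)(\f\cdot\hat e_2)}{f_0^2+\f^2}\right].
\ee
Apart from a set of measure zero, $\sin\Theta$ and the $b_i$ are positive.
Both $\hat e_i$ then have a positive component along $\hat k$, so
$1+\hat e_1\cdot\hat e_2>0$, and we have already seen that $K>0$. Finally,
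Eq.~(\ref{f}) gives
\be
\f\cdot\hat e_{1,2}=\frac{\beta\sin\Theta}{\gamma S_{1,2}}
\left[(4-\rho)\kappa\pm\rho\beta c\cos\vartheta_{1,2}\right]\ge0,
\ee
because $4-\rho>\rho$ and $\kappa>\beta$. Expression (\ref{sign}) is therefore
strictly negative. It stays negative when integrated against $h$, the
production cross section and the beam spectrum. This proves
Eq.~(\ref{main}). KK electrons always fail the condition at $l=0$ and always
pass the one at $l=1$.

\section{Collider Phenomenology}

LHC searches exclude minimal UEDs for compactification scales below about
1.7--1.9~TeV~\cite{LHC}. Heavier KK photons are overproduced in the standard
cosmology, so either the cosmology or the spectrum must be nonminimal.
Equation~(\ref{main}) does not rely on the minimal spectrum. As an example we
take $m=2$~TeV, $m-M=20$~GeV and $\beta=0.3$, which corresponds to
$\sqrt s=4.2$~TeV. Equation~(\ref{sigma}) gives $\sigma_{RR}\simeq61$~fb.

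A cut on the electron energies is harmless if it removes no signal. The system
recoiling against one parent has mass at least $m$, so radiation cannot raise
the parent energy above the nominal beam energy. The electrons from two-body
decays thus lie between $\gamma E_*(1\pm\beta)$, evaluated at the nominal
$\beta$. In our example this range is 14.6--27.1~GeV, and a window of
13--30~GeV contains it. Within the window the detection efficiency must be
independent of energy and azimuth, or be corrected to make it so.

Photon emission in the decay moves some electrons below the window. The effect
on the scalar prediction is only of second order. With the cut, the factor
$E_*^{-2}$ in Eq.~(\ref{measure}) is replaced by an integral over the accepted
part of the rest frame spectrum. This is a function of $\omega$, which we
write as $F[1+\delta(\omega)]$ with $|\delta|\le\delta_0$. Since
$\cos(\phi_1-\phi_2)$ integrates to zero over either azimuth, only the product
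$\delta(\omega_1)\delta(\omega_2)$ contributes, and
\be\label{tail}
|T|\le\delta_0^2\,\sigma F^2\int\frac{d\Omega_1d\Omega_2}{(4\pi)^2}\,
h\,|\cos(\phi_1-\phi_2)| .
\ee
To estimate $\delta_0$ we use the leading logarithmic spectrum
$\lambda(1+z^2)/(1-z)$ of the retained energy fraction $z$, where
$\lambda=(\alpha/2\pi)\ln(E_*^2/m_e^2)\simeq0.025$. The cut on $z$ varies with
$\omega$ between 0.48 and 0.89, which gives $\delta_0\simeq0.06$. For
$h=\sin\theta_1\sin\theta_2$ the right side of Eq.~(\ref{tail}) is then about
$0.0014\,\sigma/E_*^4$. We will see that the KK signal is more than ten times
larger.

The charge requirement of Ref.~\cite{Cheng} removes the leading two photon
process, but not every electromagnetic background. Each beam contains soft
electrons, from hard bremsstrahlung and from photons that split into $e^+e^-$.
Two of them can scatter into the detector while everything else goes down the
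beam pipe. At leading logarithmic order their density at small momentum
fraction $x$ is $f_e\simeq\lambda+2\lambda^2/3x$. The second term is
$\lambda^2/2$ times the convolution of the $e\to\gamma$ and $\gamma\to e$
splitting functions. The M\o ller cross section obeys
$d\hat\sigma/d\hat t\le4\pi\alpha^2/p_T^4$. Integrating over pseudorapidities
$|\eta_i|<\eta_0$ and energies above $E_{\min}$ gives the estimate
\be
\sigma_B\lesssim2\pi\alpha^2\,(xf_e)^2\,
\frac{2\eta_0^2+\cosh2\eta_0-1}{E_{\min}^2},\qquad x=\frac{E_{\max}}{E_b}.
\ee
For our window and $\eta_0=1.5$ this is about 6~fb, before beamstrahlung. The
rate is small, but these pairs are back to back in azimuth. They contribute to
$T$ with the same sign as the KK electrons and cannot be ignored.

They can be removed without being calculated, by the standard device of
reversing the beam polarizations. A reflection in a plane containing the beams
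reverses both helicities and leaves the integrand of $T$ unchanged. Every
parity conserving process therefore contributes equally to runs with
polarizations $(P,P)$ and $(-P,-P)$, to all orders in the electromagnetic and
strong couplings. This includes two photon events with a misidentified charge,
provided the beams and the detector response are mirror symmetric. For the
signal,
\be
T(P,P)-T(-P,-P)=P\,(T_{RR}-T_{LL}).
\ee
This difference vanishes for any set of scalars. It is strictly negative for
singlet KK electrons, which have $T_{LL}=0$. Hence Eq.~(\ref{main}) survives
the subtraction. In minimal UEDs the doublet KK electron has a splitting about
2.5 times larger~\cite{CMS}. Its decay electrons lie above our window, apart
from radiative tails. The advantage of the $e^-e^-$ mode is that there is
little to subtract. In $e^+e^-$ collisions one would first need a cut on the
missing transverse momentum, and such a cut destroys the isotropy of $W_0$.

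We next bound the number of events required. We take monochromatic beams,
$\rho\to1$ and $h=\sin\theta_1\sin\theta_2$, which gives little weight to the
forward region. Each event then contributes
\be
{\cal O}=\frac{E_*^4}{E_1^2E_2^2}\,(n_{1x}n_{2x}+n_{1y}n_{2y}).
\ee
By Eq.~(\ref{aberr}), the part of $\n^*$ which is odd in $\n$ is
$[(\n-\mu\hat k)/\gamma+\mu\hat k/\gamma^2]/(1-\beta^2\mu^2)$. The matrix
$G_{ij}=\int n_in_j^*\,d\Omega/4\pi$ is therefore symmetric, is the same for
both parents, and has eigenvalues of at least $1/(3\gamma^2)$.
Equation~(\ref{f}) gives $f_0\ge5-\beta^2$ and
$\f^2\le\beta^2(9+7c^2)\le16\beta^2$. It follows that
\be\label{mean}
\begin{gathered}
-\langle{\cal O}\rangle=-a^2\big\langle(GCG)_{xx}+(GCG)_{yy}\big\rangle
\ge\frac{2K_0}{81\gamma^4},\\
K_0=\frac{(5-\beta^2)^2-16\beta^2}{(5-\beta^2)^2+16\beta^2}.
\end{gathered}
\ee
In the second moment one extra factor $\omega_1^2\omega_2^2$ remains. The
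bracket in Eq.~(\ref{W0}) is at most $(1+|a|)^2=16/9$, and the largest
eigenvalue of $\int\omega^2n_in_j\,d\Omega/4\pi$ is
$\gamma^2(1+3\beta^2/5)/3$. Thus
\be
\langle{\cal O}^2\rangle\le\frac{32}{81}\,\gamma^4
\Big(1+\frac35\beta^2\Big)^2 .
\ee
For $N$ expected events, the sum of ${\cal O}$ has mean
$N\langle{\cal O}\rangle$ and variance $N\langle{\cal O}^2\rangle$. Its mean
lies five standard deviations from zero when
\be
N=25\,\frac{\langle{\cal O}^2\rangle}{\langle{\cal O}\rangle^2}
\le16200\;\frac{\gamma^{12}(1+3\beta^2/5)^2}{K_0^2}.
\ee
The bound is conservative: at threshold $\langle{\cal O}\rangle=-2/81$ and
$\langle{\cal O}^2\rangle=2/9$, so that $N\simeq9100$. At $\beta=0.3$ we have
$-\langle{\cal O}\rangle\ge0.018$ and $N\le4.1\times10^4$, which corresponds
to $0.7~{\rm ab}^{-1}$ with fully polarized beams. Sharing the luminosity
equally between $(P,P)$ and $(-P,-P)$ costs a factor $(1+P^2)/P^2$, giving
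about $1.7~{\rm ab}^{-1}$ for $P=0.8$. These figures count signal fluctuations
only. A fit which assumes the masses, the model and the beam spectrum would
need fewer events.

Near threshold the size of the correlation carries further information. In
general, different spin assignments can give similar dilepton
distributions~\cite{EMP}, but a compressed spectrum simplifies the problem.
Consider a parent of spin $j$ that decays to a right-handed electron and an
invisible particle of spin $j'=j\pm\frac12$. The chirality can be checked from
the polarization dependence of the rate. As $E_*/m\to0$ the coupling without
derivatives dominates, provided it is present. The amplitude is then the
Clebsch-Gordan coefficient for $j\to j'\otimes\frac12$, with the electron spin
along $\n^*$. The decay matrix is the projection of
$1+\boldsymbol\sigma\cdot\n^*$ on total spin $j$. By the projection theorem it
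equals $1+A\,{\bf J}\cdot\n^*$, with
\be
A=\frac{j(j+1)+\frac34-j'(j'+1)}{j(j+1)}=
\begin{cases}1/j,&j'=j-\frac12,\\ -1/(j+1),&j'=j+\frac12.\end{cases}
\ee
The same reasoning fixes the asymmetries in allowed nuclear $\beta$
decay~\cite{JTW}. If the pair is produced at threshold with total spin zero,
then $\langle{\bf J}_i\rangle=0$ and
$\langle J_{1a}J_{2b}\rangle=-\delta_{ab}\,j(j+1)/3$. Therefore
\be\label{D}
W_0\propto1-D\;\n_1\cdot\n_2,\qquad
D=\frac13\left(\frac{j}{j+1}\right)^{\pm1}
\quad\mbox{for } j'=j\pm\tfrac12 .
\ee
With increasing $j$, the upper branch rises from 0 toward $1/3$ and the lower
branch falls from 1 toward $1/3$. No value occurs twice, so within this class
$D$ determines both spins.

For all assignments with spins up to one, the condition of zero total spin
holds automatically. It is trivial for $j=0$, and follows from the Pauli
principle for $j=\frac12$ in an $S$-wave. For vectors produced by exchange of
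a Majorana fermion with a minimal chiral coupling, the $t$ and $u$ channel
propagators coincide at threshold. The amplitude is then proportional to
$\{\gamma^\mu,\gamma^\nu\}\epsilon^*_{3\mu}\epsilon^*_{4\nu}
=2\epsilon_3^*\cdot\epsilon_4^*$, which has spin zero. The four cases are well
separated:
\begin{center}
\begin{tabular}{lccc}
parent, invisible particle & $j$ & $j'$ & $D$\\ \hline
selectron, bino & $0$ & $1/2$ & $0$\\
KK electron, KK photon & $1/2$ & $1$ & $1/9$\\
charged vector, Majorana fermion & $1$ & $1/2$ & $2/3$\\
KK electron, spinless photon & $1/2$ & $0$ & $1$
\end{tabular}
\end{center}

\section{Conclusions}

An $e^-e^-$ collider can distinguish KK electrons from selectrons using only
the two observed momenta. After weighting by $1/(E_1E_2)^2$, the azimuthal
correlation vanishes for all scalar parents and is strictly negative for KK
electrons. Neither statement requires the masses, the beam spectrum or the
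polar acceptance to be known. Both survive a polarization subtraction that
cancels the remaining electromagnetic backgrounds. For a compressed spectrum
near threshold, the size of the correlation also fixes the spin of the
invisible particle, under the conditions stated with Eq.~(\ref{D}).

The sizes quoted for the radiative tail and the M\o ller background are
leading logarithmic estimates. We have not computed the backgrounds from weak
interactions, which do not cancel in the subtraction, or the statistical noise
from beam-induced events. These call for a study of a specific machine and
detector. The polynomial conditions on $W_l$ follow from Lorentz invariance
alone, and apply to any narrow particle with a massless visible decay product.

\end{document}
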